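\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\HH}{\mathbb H}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Imag}{\operatorname{Im}}\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
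\title{Twisted Teichm\"uller Curves of Arbitrary Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Twisted Teichm\"uller curves are the $\GL_2^+(K)$-translates of the genus two Teichm\"uller curves on a Hilbert modular surface $X_D$. Their volumes were calculated by C.~Wei\ss{} under restrictions on the discriminant, the class number and the twisting matrix. We remove all restrictions, classify the curves and determine their homological intersection numbers. The main new ingredient is that the Veech groups are maximal Fuchsian groups for $D\neq8$ and are pairwise incommensurable. In particular, both conjectures of Wei\ss{} hold.
\end{abstract}

\section{Introduction}

Let $D>0$ be a non-square discriminant, not necessarily fundamental. Let $\OO\subset K=\QQ(\sqrt D)$ be the order of discriminant $D$, let $\sigma$ be the Galois conjugation and put $G=\SL_2(\OO)$. A matrix $M$ in the group $\GL_2^+(K)$ of matrices with totally positive determinant acts on $\HH\times\HH^-$ by $(M,M^\sigma)$. The translates of the diagonal give the Hirzebruch--Zagier cycles on $X_D=\HH\times\HH^-/G$. Their volumes, components and intersection numbers are classical (\cite{HZ76}, \cite{vdG88}). In \cite{Wei12}, C.~Wei\ss{} posed the same three problems for translates of Teichm\"uller curves.

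\paragraph{Teichm\"uller curves in genus 2.} The eigenforms for $\OO$ with a double zero form a curve $W_D\subset X_D$ (\cite{Cal04}, \cite{McM03}). It has two components if $D\equiv1\bmod8$ and one otherwise \cite{McM05}. Let $C$ be a component. It is a Teichm\"uller curve generated by an L-shaped table, whose Veech group $\Gamma$ lies in $G$. The curve $C=\HH/\Gamma$ is the image of a graph $\Phi(z)=(z,\varphi(z))$, where $\varphi$ is holomorphic but not a M\"obius transformation and $\varphi\circ\gamma=\gamma^\sigma\circ\varphi$ for $\gamma\in\Gamma$.

\paragraph{Twisted Teichm\"uller curves.} The image $C_M$ of $M\Phi(\HH)$ in $X_D$ is called a \textbf{twisted Teichm\"uller curve}. We write $\chi(C_M)$ for the Euler characteristic of the quotient of $M\Phi(\HH)$ by its stabilizer in $G$, so the volume is $2\pi|\chi(C_M)|$. Put $G_M=G\cap M^{-1}GM$. The main theorem of \cite{Wei12} is the formula
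\[\chi(C_M)=[G:G_M]\,\chi(C)\]
for fundamental $D\equiv5\bmod8$ of class number one. It is also proved there for other fundamental $D$ under coprimality conditions on $M$, if $M$ is diagonal or the class number is one, and it is shown to fail for $D=17$. Wei\ss{} made two conjectures. The first says that for fundamental $D\equiv5\bmod8$ of narrow class number one there is only one twisted curve of each determinant. The second says that no Fuchsian group containing $\Gamma$ has additional parabolic elements.

\paragraph{Statement of main results.} The double zero determines an odd quadratic form $q$ on $(\OO/2\OO)^2$, given explicitly in Lemma~\ref{spin}. Its stabilizer $G_q\supset\Gamma$ has index $3$ in $G$ if $D\equiv1\bmod8$, and index $6$ otherwise.

\begin{thm}\label{vol}
For every $D$, every component $C$ and every $M\in\GL_2^+(K)$,
\[\chi(C_M)=\frac{|G_M\cdot q|}{|G\cdot q|}\,[G:G_M]\,\chi(C).\]
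If $D\equiv5\bmod8$, the first factor is always $1$.
\end{thm}

\begin{thm}\label{class}
If $D\ne8$, then $C_M=C_N$ if and only if $N\in K^*GMG_q$. If $D=8$, the condition is $N\in K^*GMG_q\cup K^*GMG_qJ$, with the matrix $J$ of Section~\ref{secmax}.
\end{thm}

For maximal orders this is completely explicit. Let $\fa$ be the fractional ideal generated by the entries of $M$. We call $\nn=(\det M)\fa^{-2}$ the \textbf{level} of $M$ and put
\[\ell(M)=\fa\nn M^{-1}\OO^2/\nn\OO^2\in\PP^1(\OO/\nn),\qquad
\psi(\nn)=\mathrm N(\nn)\prod_{\pp\mid\nn}\Bigl(1+\frac1{\mathrm N(\pp)}\Bigr).\]
If $D\not\equiv5\bmod8$, there is a unique prime $\pp_0$ of norm $2$ such that $G_q$ fixes a point $\ell_0\in\PP^1(\OO/\pp_0)$. Call $\nn$ \textbf{special} if $D\not\equiv5\bmod8$ and $\pp_0\mid\nn$.

\begin{cor}\label{fund}
Let $D$ be fundamental. Then $\chi(C_M)=\kappa\,\psi(\nn)\chi(C)$, where $\kappa=1$ if $\nn$ is not special. For special $\nn$ we have $\kappa=\frac13$ if $\ell(M)\equiv\ell_0\bmod\pp_0$, and $\kappa=\frac23$ otherwise.

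If $D\ne8$, then $\nn$, $\kappa$ and $\det M\bmod K^{*2}$ are complete invariants of $C_M$. The levels that occur are the squares in the narrow class group. For each of them there are $2^{t-1}$ twists of $C$, or $2^t$ if the level is special, where $t$ is the number of primes dividing $D$.
\end{cor}

This contains the first conjecture. The theorems rest on the following result, which implies the second.

\begin{thm}\label{max}
If $D\neq8$, then $\Gamma/\{\pm1\}$ is its own commensurator in $\PSL_2(\RR)$, and hence a maximal Fuchsian group. If $D=8$, it has index two in its commensurator. The Veech groups of two curves which differ in discriminant or in spin are not commensurable, even after conjugation.
\end{thm}

Maximality was proved in \cite{Wei12} for $D\in\{5,13,17\}$ from explicit generators, the case $D=5$ going back to A.~Leutbecher. The theorem also shows that twists of different Teichm\"uller curves never coincide. Finally, we answer Question~(4) of \cite{Wei12} for the intersection pairing of Hirzebruch and Zagier.

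\begin{thm}\label{int}
Any two twists $C'$, $C''$ of components of $W_D$ satisfy
\[C'\cdot C''=\frac{2\,\chi(C')\chi(C'')}{3\,\chi(X_D)}.\]
\end{thm}

This pairing includes contributions of the cusps (Section~\ref{secint}). We do not count the intersection points in the open surface separately.

\paragraph{Comparison to earlier work.} M.~M\"oller and D.~Zagier \cite{MZ16} showed that $W_D$ is cut out by theta derivatives, and used this to find the Fourier expansions of $\varphi$. We take both ideas from them. The new point is that the first two terms of the expansion, together with a Galois conjugate, identify one cusp within the whole commensurability class.

We also need the action of $\Gamma$ modulo ideals. Here we extend the calculations with parabolic elements in \cite{Wei12}. The idea of comparing several cusps is due to G.~Weitze-Schmith\"usen \cite{WS12}, and the image modulo $2$ to R.~Guti\'errez-Romo and A.~Pardo \cite{GP21}. Related calculations are in \cite{FL23} and, for triangle groups, in \cite{Cal24}.

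\paragraph{Structure of the paper.} Section~\ref{secback} fixes the Veech group. Section~\ref{secstab} determines its commensurator and the stabilizer of the graph. Section~\ref{seccalc} treats volumes and classification, and Section~\ref{secint} intersection numbers.

\section{Background}\label{secback}

We put $[x]=(x-x^\sigma)/\sqrt D$, $U(x)=\sm1x01$, $L(x)=\sm10x1$ and $S=\sm0{-1}10$. By $G(n)$ we denote the principal congruence subgroup of level $n$.

\subsection{Prototypes}

The facts in this subsection are due to C.~McMullen \cite[\S\S3--5]{McM05}. The cusps of $W_D$ correspond bijectively to the \textbf{prototypes} $P=(a,b,c,e)\in\ZZ^4$ with
\[D=e^2+4bc,\quad b,c>0,\quad c+e<b,\quad 0\le a<\gcd(b,c),\quad\gcd(a,b,c,e)=1.\]
Put $\lambda=(e+\sqrt D)/2$, so that $0<\lambda<b$ and $\lambda\lambda^\sigma=-bc$. The cusp is the horizontal direction of the surface $X_P$ obtained by gluing the tori with period lattices $\langle\gamma_1,\delta_1\rangle$ and $\langle\gamma_2,\delta_2\rangle$ along a slit $[0,\lambda]$, where
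\[\gamma_1=(\lambda,0),\quad\delta_1=(0,\lambda),\quad\gamma_2=(b,0),\quad\delta_2=(a,c).\]
These vectors form a symplectic basis of $H_1(X_P,\ZZ)\subset K^2$, and the intersection form is $[\det(x,y)/\lambda]$. There are two horizontal cylinders, with cores $\gamma_1,\gamma_2$ and moduli $1$, $c/b$. The \textbf{multitwist} $U(b/\gcd(b,c))$ twists them coprime numbers of times. If $D\equiv1\bmod8$, the component containing the cusp is determined by the spin
\[\tfrac12(e-f)+(c+1)(a+b+ab)\bmod2,\]
where $f$ is the conductor of $\OO$.

\subsection{Fixing the Veech Group}\label{secfix}

Let $\alpha=(\sqrt D-e)/2\in\OO$ with $0<\alpha<\sqrt D$. Put $b=-\alpha\alpha^\sigma$ and $\beta=1-\alpha^\sigma$, so that $\alpha\beta=\alpha+b$. Choose
\begin{align*}
P&=(0,b,1,e),&v_1&=(\lambda,0),&v_2&=(0,1)&&\text{if }\alpha>1,\\
P&=(0,1,b,-e),&v_1&=(1,0),&v_2&=(0,\alpha)&&\text{if }\alpha<1.
\end{align*}
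In both cases $v_1,v_2$ is an $\OO$-basis of $H_1(X_P,\ZZ)$. In this basis the intersection form is $[\det]$, the cores are $v_1$ and $\alpha v_1$, and the multitwist is $U(\alpha)$. If $D\equiv1\bmod8$, then $b$ is even and the spin is $(e-f)/2$ in both cases. Thus the component depends only on $\alpha\bmod2$.

For $\alpha>1$ this basis turns $X_P$ into the L-shaped table of width $\alpha$ and height $\beta$ whose two arms have thickness $1$. Its Veech group $\Gamma$ contains $-1$ and the multitwists
\[T=U(\alpha),\qquad Z=L(\beta).\]
Passing to another such table on $C$ conjugates $\Gamma$ and $G_q$ by the same element of $G$, so we may choose the table as convenient. Veech groups act on $\HH$ through conjugation by $\sm100{-1}$. This matrix normalizes $G$, $G_q$ and, by the mirror symmetry of the table, $\Gamma$.

The spin structure of the $1$-form defines a $\Gamma$-invariant quadratic refinement $q$ of the intersection form modulo $2$. It has Arf invariant $1$ and takes the value $1$ on cores of cylinders. Every refinement has the form
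\[q_{\xi,\eta}(x,y)=[xy+\xi x+\eta y]\bmod2\qquad(\xi,\eta\in\OO/2),\]
and has Arf invariant $[\xi\eta]$.

\begin{lem}\label{spin}
\begin{itemize}
\item[(i)] The odd forms with value $1$ on $v_1$ and $\alpha v_1$ are $q_{\beta,\alpha}$ and $q_{\beta,1}$, and $U(1)$ interchanges them. On the L-shaped table $q=q_{\beta,\alpha}$.
\item[(ii)] We have $\Gamma\,G(2)=G_q$.
\item[(iii)] If $D\equiv5\bmod8$, then $G_q/G(2)$ is dihedral of order $10$ and is transitive on $\PP^1(\FF_4)$.

If $D\equiv1\bmod8$, then $G_q=\{g\in G:g\equiv1\text{ or }S\bmod\pp_0\}$, where $\pp_0=(2,\alpha)$.

If $D$ is even, choose the table with $b$ even and put $\pp_0=(2,\alpha)$. Then $G_q/G(2)$ has order $8$, and its orbits on $\PP^1(\OO/2)$ are $\{(1:y)\}$ and $\{(0:1),(\alpha:1)\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The conditions $[\xi]=[\xi\alpha]=1$ force $\xi=\beta$, and the solutions of $[\beta\eta]=1$ are $1$ and $\alpha$. Since $[y^2]\equiv[ey]$, the matrix $U(1)$ adds $\beta+e\equiv\alpha+1$ to $\eta$. On the table the vertical cores $v_2,\beta v_2$ force $\eta=\alpha$.

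(ii) For $D$ even, $D\equiv5\bmod8$ and $D\equiv1\bmod8$, the group $\SL_2(\OO/2)$ has order $48$, $60$ and $36$ respectively. The image of $\Gamma$, which is its permutation group on the Weierstrass points, has order $8$, $10$ and $12$ by \cite[Theorem~1.1]{GP21}. In the first two cases, including $D=5,8$, already $T$ and $Z$ generate a dihedral group of this order. So $|G\cdot q|$ divides $6$, $6$ and $3$. The orbit contains $q_{\beta,\alpha}$, $q_{\beta,1}$, $q_{1,\alpha}$ and, for even $D$, the fourth form $q_{\alpha,\beta}$. Moreover $\SL_2(\FF_4)\cong A_5$ has no subgroup of index $3$. Hence $|G\cdot q|$ equals $6$, $6$ and $3$, which proves (ii).

(iii) For $D\not\equiv1\bmod8$ this is read off from $T$ and $Z$. For $D\equiv1\bmod8$ we have $\alpha\equiv\beta\bmod2$. So $S\in G_q$, while $T$ and $Z$ are trivial modulo $\pp_0$ and generate $\SL_2(\OO/\pp_0^\sigma)$. This accounts for all $12$ elements.
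\end{proof}

\section{Stabilizer and Maximality}\label{secstab}

In this section Fuchsian groups are taken in $\PSL_2(\RR)$. We first show that commensurations respect $\varphi$. Then we expand $\varphi$ at the cusps and deduce Theorem~\ref{max}.

\subsection{The Modular Embedding at a Cusp}

Suppose that $\phi$ is a holomorphic map from $\HH$ to $\HH$ or $\HH^-$ with $\phi(z+t)=\phi(z)+t^\sigma$, where $0<t\in K$. By \cite[Proposition~1.1]{MZ16},
\begin{equation}\label{four}
\phi(z)=\frac{t^\sigma}{t}z+\sum_{n\ge0}B_ne^{2\pi inz/t}.
\end{equation}
In particular the sign of $t^\sigma$ determines the target half plane. The next lemma is a form of the known uniqueness of modular embeddings (compare \cite{Kuc15}).

\begin{lem}\label{uniq}
Let $\Gamma_1,\Gamma_2\subset\PSL_2(K)$ be non-cocompact lattices in $\PSL_2(\RR)$. Let $\varphi_j$ be holomorphic maps from $\HH$ to $\HH$ or $\HH^-$ with $\varphi_j\circ\gamma=\gamma^\sigma\circ\varphi_j$ for $\gamma\in\Gamma_j$. If $g\in\PSL_2(\RR)$ and $g\Gamma_1g^{-1}$ is commensurable with $\Gamma_2$, then $g\in\PGL_2(K)$ and $\varphi_2\circ g=g^\sigma\circ\varphi_1$.
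\end{lem}

\begin{proof}
The map $g$ sends cusps to cusps, and these lie in $\PP^1(K)$. So $g\in\PGL_2(K)$. Both $\varphi_1$ and $\phi=(g^\sigma)^{-1}\circ\varphi_2\circ g$ are equivariant for the lattice $\Delta=\Gamma_1\cap g^{-1}\Gamma_2g$. Move any cusp of $\Delta$ to $\infty$ by an element of $\SL_2(K)$. By \eqref{four} the two maps have the same target, and the $\Delta$-invariant function
\[|\varphi_1-\phi|^2/(\Imag\varphi_1\,\Imag\phi)\]
tends to $0$ at that cusp. Its logarithm is subharmonic, so the function vanishes by the maximum principle.
\end{proof}

Let $P=(a,b,c,e)$ be a prototype. Apply the linear map $(x,y)\mapsto x+yz$ to $X_P$, where $z\in\HH$. On the resulting surface the two eigenforms have the periods
\[\omega(x,y)=x+yz,\qquad\omega'(x,y)=x^\sigma+y^\sigma\varphi_P(z).\]
Let $\Gamma_P\subset\PSL_2(K)$ be the Veech group, acting on the coordinate $z$. It is conjugate to the group $\Gamma$ of the component containing $P$, and $\varphi_P$ is its modular embedding. Since the multitwist is a rational translation, \eqref{four} gives
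\[\varphi_P(z)=z+B_0+B\,e^{2\pi i\nu z}+(\text{higher frequencies}),\qquad B\neq0,\ \nu=\nu(P)>0.\]
We put $h(P)=\Imag B_0$ and
\[r=\frac\lambda b\in(0,1),\qquad r'=-\frac{\lambda^\sigma}b>0,\qquad u=\frac{1+r}{1-r}\in K.\]
Then $r+r'=\sqrt D/b$, $r-r'=e/b$ and $rr'=c/b$.

\begin{prop}\label{exp}
We have $h(P)=\frac{\sqrt D}{\pi c}\log u$ and $\nu(P)\ge\min(1,c/b)$. If $c<b$, then $\nu(P)=c/b$.
\end{prop}

\begin{proof}
Let $\omega_1,\omega_2$ be the holomorphic forms dual to $\gamma_1,\gamma_2$, with period matrix $\tau$. Then $\omega=\lambda\omega_1+b\omega_2$ and $\omega'=\lambda^\sigma\omega_1+b\omega_2$. Integrating over $\delta_1$ and $\delta_2$ gives
\[\varphi_P(z)-z=-\frac{\sqrt D}c\tau_{12},\qquad\tau_{11}=z-\frac{\tau_{12}}r,\qquad\tau_{22}=\frac{a+cz}b-r\tau_{12}.\]
So $\tau_{12}$ converges as $y=\Imag z\to\infty$, and $x_j=e^{2\pi i\tau_{jj}}$ satisfy
\[|x_1|\asymp e^{-2\pi y},\qquad|x_2|\asymp e^{-2\pi yc/b}.\]

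In genus two the forms with a double zero are the multiples of the six forms $\sum_j\partial_j\theta_m(0,\tau)\,\omega_j$, where $m=(m',m'')$ is an odd characteristic (\cite{Mum84}, \cite{MZ16}). Hence, for some odd $m$ and all $z$,
\[\sum_{n\in\ZZ^2+m'}(n_1-rn_2)\,e^{\pi i\,n^t\tau n+2\pi i\,n^tm''}=0.\]
If $m'=(\frac12,0)$ or $(0,\frac12)$, the two dominant terms $n=\pm m'$ are equal and non-zero. Therefore $m'=(\frac12,\frac12)$. Put $s=e^{\pi i\tau_{12}}$ if $m''=(\frac12,0)$, and $s=-e^{\pi i\tau_{12}}$ if $m''=(0,\frac12)$. Write $n=(j/2,k/2)$ and collect the equal terms $\pm n$. After removing a common factor we get
\[\sum_{j,k\text{ odd},\ j>0}(-1)^{(j-1)/2}(j-rk)\,x_1^{(j^2-1)/8}x_2^{(k^2-1)/8}s^{(jk+1)/2}=0,\]
that is,
\[(1+r)+(1-r)s+\bigl((1-3r)s^2+(1+3r)s^{-1}\bigr)x_2+O(|x_1|+|x_2|^2)=0.\]
Thus $s\to-u$, which gives $h(P)$. Moreover $s+u=O(|x_1|+|x_2|)$, which gives the bound for $\nu(P)$. At $s=-u$ the coefficient of $x_2$ is
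\[-\frac{16r^3}{(1-r)^2(1+r)}\neq0.\]
If $c<b$, then $x_1=o(x_2)$, so $|s+u|\asymp|x_2|$ and $\nu(P)=c/b$.
\end{proof}

\subsection{Maximal Fuchsian Groups and the Commensurator}\label{secmax}

Since $r^\sigma=-r'$, we can attach to $P$ the two positive numbers
\[A=\tfrac12\log u=\artanh r,\qquad A'=-\tfrac12\log|u^\sigma|=\artanh\min(r',1/r').\]
A tilde denotes the corresponding quantities for a second prototype $\tilde P$ of some non-square discriminant $\tilde D$.

\begin{prop}\label{cusp}
Suppose that $g\in\PSL_2(\RR)$ fixes $\infty$ and that $g\Gamma_Pg^{-1}$ is commensurable with $\Gamma_{\tilde P}$.
\begin{itemize}
\item[(i)] There is a rational $k>0$ with $(\tilde A,\tilde A')=k(A,A')$.
\item[(ii)] If $r'<1$ and $(r+r')\max(A,A')\le1$, then $(\tilde b,\tilde c,\tilde e)$ is proportional to $(b,c,e)$.
\end{itemize}
\end{prop}

\begin{proof}
We have $\tr(T^nZ^n)=2+n^2\alpha\beta$, so the traces of every finite index subgroup of $\Gamma$ generate $K$. Hence $\QQ(\sqrt{\tilde D})=K$. By Lemma~\ref{uniq}, $g(z)=\rho z+t$ with $\rho,t\in K$ and
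\begin{equation}\label{equi}
\varphi_{\tilde P}(\rho z+t)=\rho^\sigma\varphi_P(z)+t^\sigma.
\end{equation}
Comparing the expansions gives $\rho\in\QQ$, $\tilde h=\rho h$ and $\tilde\nu=\nu/\rho$. As $\sqrt{\tilde D/D}$ is rational, Proposition~\ref{exp} shows that $\tilde A=kA$ with $k\in\QQ$. So $\tilde u^n=u^m$ with $k=m/n$. Applying $\sigma$ to this identity gives $\tilde A'=kA'$, which proves (i).

In (ii) we have $c/b=rr'<1$, so $\nu=c/b$. The equality $\tilde\nu\tilde h=\nu h$ becomes
\begin{equation}\label{key}
k\,\tilde\nu\,\sqrt{\tilde D}/\tilde c=r+r'.
\end{equation}
Suppose that $\tilde r'>1$ and put $\mu=\max(\tilde r,1/\tilde r')<1$. By Proposition~\ref{exp},
\[\tilde\nu\sqrt{\tilde D}/\tilde c\ \ge\ \min\bigl(\tilde r+\tilde r',\,1/\tilde r+1/\tilde r'\bigr)>1/\mu.\]
Also $k\max(A,A')=\artanh\mu>\mu$. Now \eqref{key} gives $(r+r')\max(A,A')>1$, a contradiction.

Hence $\tilde r'<1$ and $\tilde\nu=\tilde c/\tilde b$. Then \eqref{key} reads
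\[k\,(\tanh kA+\tanh kA')=\tanh A+\tanh A'.\]
The left side is strictly increasing in $k$, so $k=1$ and $(\tilde r,\tilde r')=(r,r')$. These two numbers determine $(b:c:e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
Let $D\notin\{5,8,13\}$. Each component of $W_D$ contains a cusp $P=(0,b,1,e)$ with $|e|\le1$. Here $b\ge3$ if $e=0$, and $b\ge4$ if $e=\pm1$. Thus $r,r'<1$ and
\[(r+r')\max(A,A')=\frac{\sqrt D}b\artanh\frac{\sqrt D+|e|}{2b}.\]
For fixed $|e|$ this decreases with $b$. Its values for $D=12$ and $D=17$ are $0.760\ldots$ and $0.782\ldots$ So Proposition~\ref{cusp}(ii) applies. Whenever a commensuration maps the cusp $P$ to a cusp $\tilde P$, we get
\begin{equation}\label{prop}
(\tilde b,\tilde c,\tilde e)=\tilde c\,(b,1,e),\qquad\tilde D=\tilde c^{\,2}D.
\end{equation}
In particular $\tilde P=P$ if $\tilde D=D$.

The last conclusion also holds for $D=13$ and $P=(0,3,1,1)$, by Proposition~\ref{cusp}(i). Indeed $A>A'$ for this prototype, while $A<A'$ and $A=A'$ for the other two prototypes $(0,3,1,-1)$ and $(0,1,1,-3)$.

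Now let $D\neq5,8$ and let $g$ commensurate $\Gamma_P$. The cusp $g\infty$ has prototype $P$, so after multiplying $g$ by an element of $\Gamma_P$ we may assume that $g\infty=\infty$. Consider \eqref{equi} with $\tilde P=P$. Since $h(P)>0$, we have $\rho=1$. Since $\nu(P)=1/b$, we have $e^{2\pi it/b}=1$. So $g$ is a power of the multitwist, and $g\in\Gamma_P$.

For $D=5$ and $D=8$, $\Gamma$ is the triangle group of type $(2,5,\infty)$ and $(4,\infty,\infty)$ respectively. In the second case $\Gamma=\langle T,Z\rangle$. The matrix
\[J=\sm0{-\alpha}\beta0,\qquad\det J=2+\sqrt2,\]
interchanges $T$ and $Z^{-1}$ by conjugation, and $\langle T,J\rangle$ is the Hecke group of type $(2,8,\infty)$. The groups of type $(2,5,\infty)$ and $(2,8,\infty)$ are maximal \cite{Sin72} and non-arithmetic. By Margulis' theorem \cite{Mar91} the commensurator of a non-arithmetic lattice is discrete, so these groups are the commensurators.

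Finally, suppose that curves of discriminants $D\ge\tilde D$ have commensurable groups. The fields agree. If $D\in\{5,8,13\}$, then $D$ is fundamental, so $\tilde D=D$, and there is only one curve. Otherwise \eqref{prop} forces $\tilde D=D$ and $\tilde P=P$, so the curves coincide.
\end{proof}

\subsection{Stabilizer and Commensurator}

Let $\Gamma'$ be the commensurator of $\Gamma$. As $2+\sqrt2$ is not a square in $\QQ(\sqrt2)$, we have $\Gamma'\cap\PSL_2(K)=\Gamma$ for every $D$. All parabolic elements of $\PGL_2(K)$ lie in $\PSL_2(K)$. So the second conjecture of Wei\ss{} holds for $D=8$ as well.

\begin{cor}\label{stab}
The stabilizer of $\Phi(\HH)$ in $\PSL_2(\RR)^2$ is $\{(g,g^\sigma):g\in\Gamma'\}$.
\end{cor}

\begin{proof}
These pairs stabilize the graph by Lemma~\ref{uniq}. Conversely, let $\varphi\circ g=g'\circ\varphi$. Then $g$ preserves the function $|\varphi'(z)|\Imag z/|\Imag\varphi(z)|$. This function is less than $1$ by the Schwarz lemma, and it tends to $1$ at the cusps by \eqref{four}. Its symmetry group is therefore a proper closed subgroup of $\PSL_2(\RR)$ containing the lattice $\Gamma$. Such a group is discrete, because its Lie algebra is $\Gamma$-invariant. Hence $g\in\Gamma'$, and $g'=g^\sigma$ because $\varphi$ is not constant.
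\end{proof}

\section{Calculations for Twisted Teichm\"uller Curves}\label{seccalc}

By Corollary~\ref{stab} the remaining task is arithmetic. The aim of the next three subsections is the following proposition.

\begin{prop}\label{cosets}
For every $D$ and every $M\in\GL_2^+(K)$ we have $G_M\Gamma=G_MG_q$.
\end{prop}

Put $\OO_p=\OO\otimes\ZZ_p$, and let $\Gamma_p$ be the closed subgroup of $\SL_2(\OO_p)$ generated by the multitwists in $\Gamma$. A multitwist is unipotent, so the closure of the group of its powers in $\prod_p\SL_2(\OO_p)$ is a product over $p$. Hence the closure of $\Gamma$ contains $\prod_p\Gamma_p$. We write $E_+=\sm0100$ and $E_-=\sm0010$.

\subsection{Odd Prime Numbers}

Let $p$ be odd. Take the table with $e=0$ if $D$ is even, $e=-1$ if $D\equiv5\bmod8$, and $e=\pm1$ if $D\equiv1\bmod8$. We call the map $x\mapsto x+t\det(w,x)w$ the transvection with \textbf{axis} $w$ and \textbf{coefficient} $t$.

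\begin{lem}\label{extra}
If $\alpha>2$, then $\Gamma$ contains a multitwist $T'$ with axis $(\alpha,2)$ and coefficient in $\ZZ_p^*\cdot(\beta+1)$. If $\beta>2$, it contains a multitwist $Z'$ with axis $(2,\beta)$ and coefficient in $\ZZ_p^*\cdot(\alpha+1)$.
\end{lem}

\begin{proof}
The horizontal arm of the table is the torus $\RR^2/(\alpha\ZZ\times\ZZ)$ with a horizontal slit of length $1$. The closed geodesics in direction $(\alpha,2)$ which avoid the slit fill a cylinder of area $\alpha-2$. The multitwist in this direction twists it $t(\alpha-2)$ times. So $t$ is a rational multiple of $2-\alpha^\sigma=\beta+1$. The two twisting numbers are coprime, so $T'\not\equiv1\bmod p$. As the axis is unimodular over $\OO_p$, we get $t\in\OO_p\smallsetminus p\OO_p$. Also $\beta+1\notin p\OO_p$, and the claim follows. The second statement is symmetric.
\end{proof}

We have $\beta>2$ unless $D=5$. We have $\alpha>2$ unless $D\in\{5,8,12\}$ or $(D,e)=(17,1)$. In these exceptional cases $\beta$ has norm $-1$ or $-2$, and for $D=5$ also $\alpha$ is a unit.

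\begin{lem}\label{odd}
We have $\Gamma_p=\SL_2(\OO_p)$ unless $(D,p)=(5,3)$.
\end{lem}

\begin{proof}
Let $\pp$ be a prime above $p$. Modulo $\pp$ we have two non-trivial transvections with different axes, namely
\[\begin{array}{ll}
T,Z\ \text{ if }\alpha,\beta\notin\pp,&T,T'\ \text{ if only }\beta\in\pp,\\
Z',Z\ \text{ if only }\alpha\in\pp,&Z',T'\ \text{ if }\alpha,\beta\in\pp.
\end{array}\]
If $\OO/\pp=\FF_p$, they generate $\SL_2(\FF_p)$. We now show that the image $\bar\Gamma$ of $\Gamma_p$ in $\SL_2(\OO/p)$ is everything. Put $\mu=\alpha\beta=\alpha+b$. Then $\tr(TZ^k)=2+k\mu$, and $\mu\notin\FF_p$ in $\OO/p$.

\emph{Case 1: $\OO/p=\FF_{p^2}$.} By Dickson's theorem \cite[Theorem~2.8.4]{Gor68}, $U(1)$ and $L(\mu)$ generate $\SL_2(\FF_{p^2})$, unless $p=3$ and they generate a double cover of $A_5$. The exception requires $\mu+\mu^\sigma\equiv0\bmod3$, since otherwise one of $U(1)L(\pm\mu)$ has order $8$. For $p=3$ we have $b\equiv2-e^2$, so $\mu+\mu^\sigma=2b-e$ vanishes only for $e=-1$. In that case we use $T$ and $T'$. This replaces $\mu$ by $\pm\alpha(\beta+1)=\pm(2\alpha+b)$, whose trace $\pm(2b-2e)$ is not $0$ modulo $3$.

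\emph{Case 2: $\OO/p=\FF_p[\varepsilon]$ with $\varepsilon^2=0$.} The kernel of $\bar\Gamma\to\SL_2(\FF_p)$ is a submodule of the irreducible module $\mathfrak{sl}_2(\FF_p)$, so it suffices to find one non-trivial element in it. If $\mu\in\pp$, take $T$ or $Z$. Otherwise choose $k$ such that $g=TZ^k$ has trace in $\pp$. This trace is not $0$ in $\OO/p$, and $g^4=1-2\tr(g)g$ is such an element.

\emph{Case 3: $\OO/p=\FF_p\times\FF_p$.} Write $\mu=(\mu_1,\mu_2)$, where $\mu_1\ne\mu_2$. There is an element of $\bar\Gamma$ which is central in exactly one factor. If $\mu_1\mu_2=0$, take $T$ or $Z$. Otherwise take $(TZ^k)^p$ with $k\mu_1=-4$. Forming commutators, we see that $\bar\Gamma$ contains the derived group of one factor. This settles $p\ge5$. For $p=3$ it remains to show that $\bar\Gamma$ surjects onto the abelianization $\OO/3$. A transvection with unimodular axis maps to its coefficient, so $T$ and $Z'$ map to the generators $\alpha$ and $\pm(\alpha+1)$.

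Let $\fg\subset\mathfrak{sl}_2(\OO/p)$ be the set of all $X$ such that $1+pX$ lies in $\Gamma_p$ modulo $p^2$. This is a module under $\bar\Gamma=\SL_2(\OO/p)$. The $p$-th powers of our transvections show that $tE_+\in\fg$ for each of their coefficients $t$. Applying $\Ad L(x)-\Ad L(-x)$, and then $\Ad U(1)-1$ and $\Ad L(1)-1$, gives $t\cdot\mathfrak{sl}_2(\OO/p)\subset\fg$. The coefficients generate the unit ideal, so $\fg$ is everything. The higher levels follow from $(1+p^kX)^p\equiv1+p^{k+1}X\bmod p^{k+2}$.
\end{proof}

\subsection{The Prime Number 2}

\begin{lem}\label{two}
If $D>8$, then $\Gamma\,G(2^k)=G_q$ for all $k\ge1$.
\end{lem}

\begin{proof}
Choose a table with $|e|\le2$, with $b$ even if $D$ is even, and with $e=-1$ if $D=13$. Identify $G(2)/G(4)$ with $V=\mathfrak{sl}_2(\OO/2)$ by $1+2X\mapsto X$. Let $\fg$ be the image of $\Gamma\cap G(2)$. By Lemma~\ref{spin}(ii) it is a $G_q$-module. The elements $T^2$, $Z^2$ and $-1$ show that it contains $\alpha E_+$, $\beta E_-$ and the identity matrix $I$.

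One of the numbers $\alpha'=\alpha\pm2$ lies in $(0,\sqrt D)$: this is clear for $D>16$, and $\alpha>2$ for $D=12,13$. By Section~\ref{secfix} it belongs to a cusp of the same component. So $gU(\alpha')g^{-1}\in\Gamma$ for some $g\in G$. By Lemma~\ref{spin}(i) we may take $g\in G_q$, after replacing $g$ by $gU(1)$ if necessary. By Lemma~\ref{spin}(ii) we may then take $g=1+2Y\in G(2)$. The element $gU(\alpha')g^{-1}T^{-1}$ shows that
\begin{equation}\label{E}
E_++Y-\Ad(T)Y\in\fg.
\end{equation}

We claim that all composition factors of $V/\fg$ are trivial. For even $D$ the group acts through a $2$-group. For $D\equiv1\bmod8$ the elements $\alpha E_\pm$ generate the module $\alpha V$, and the action on $V/\alpha V$ has order at most $2$. For $D\equiv5\bmod8$ an element of order $5$ acts irreducibly on $V/\OO I\cong\FF_2^4$, so $\fg$ surjects onto this quotient. This proves the claim.

If $\fg\ne V$, there is therefore a non-zero invariant linear form $\Lambda:V\to\FF_2$ vanishing on $\fg$. By \eqref{E} it vanishes on $E_+$, and hence on $\OO E_+$. From
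\[\Ad(T)E_--E_-=\alpha I+\alpha^2E_+\]
we see that it vanishes on $\alpha I$, and hence on $\OO I$. The group $G_q$ contains an element whose lower left entry is a unit modulo $2$, namely $S$ if $D\equiv1\bmod8$ and $Z$ otherwise. It maps $\OO E_+$ onto $V/(\OO E_++\OO I)$. So $\Lambda=0$, a contradiction. Thus $\fg=V$.

Squares of elements of $\Gamma$ with class $xE_\pm$ have class $xE_\pm$ in $G(4)/G(8)$. Commutators give the classes $[xE_+,E_-]=xI$. So $\Gamma\cap G(4)$ surjects onto $G(4)/G(8)$. The higher levels follow by squaring.
\end{proof}

For $D>8$, Lemmas~\ref{odd} and~\ref{two} give $G(n)\Gamma=G(n)G_q$ for every $n$. As $G_M$ contains some $G(n)$, Proposition~\ref{cosets} follows in this case.

\subsection{The Discriminants 5 and 8}

For a maximal order, the lattice $\fa\nn M^{-1}\OO^2$ has quotient $\OO/\nn$ in $\OO^2$. Therefore $G_M$ is the stabilizer of $\ell(M)\in\PP^1(\OO/\nn)$. By Lemma~\ref{odd} it suffices to show that $\Gamma_p$ has the same orbits on $\PP^1(\OO_p)$ as the closure of $G_q$, for $(D,p)=(5,2),(5,3),(8,2)$. For $D=8$ we take $\alpha=\sqrt2$. In all three cases $\beta$ is a unit.

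For $k\ge1$ the matrices $Z^{p^k}$ and $ZT^{p^k}Z^{-1}$ are trivial modulo $p^k$. Their lower left entries are $p^k\beta$ and $-p^k\beta\cdot\alpha\beta$, and these span $p^k\OO/p^{k+1}\OO$. By induction on $k$, the $\Gamma_p$-orbit of $(1:0)$ is the full preimage of its orbit modulo $p$.

For $(5,2)$ this orbit is everything, by Lemma~\ref{spin}(iii). For $(5,3)$ the image in $\PSL_2(\FF_9)$ contains $A_5$. A point stabilizer in $A_5$ lies in a Borel subgroup, which has order $36$ and contains no $A_4$. So it has order at most $6$, and $A_5$ is transitive on the ten points.

For $(8,2)$ the orbit is $\{(1:y):y\in\OO_2\}$. The matrix $J$ normalizes $\Gamma_2$ and maps this set onto its complement, which is therefore also an orbit. Both sets are $G_q$-invariant. This completes the proof of Proposition~\ref{cosets}.

\subsection{Volume and Classification}

\begin{proof}[Proof of Theorem~\ref{vol}]
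By Corollary~\ref{stab} and $\Gamma'\cap\PSL_2(K)=\Gamma$, the stabilizer of $M\Phi(\HH)$ in $G$ is $M(\Gamma\cap G_M)M^{-1}$. Proposition~\ref{cosets} gives
\[\frac{\chi(C_M)}{\chi(C)}=[\Gamma:\Gamma\cap G_M]=[G_q:G_q\cap G_M]=\frac{[G:G_M]\,|G_M\cdot q|}{|G\cdot q|}.\]
If $D\equiv5\bmod8$, then $\OO_2$ is a discrete valuation ring, so the image of $G_M$ in $\SL_2(\FF_4)$ contains a Borel subgroup. By Lemma~\ref{spin}(iii) we get $G_MG_q=G$, and hence $G_M\cdot q=G\cdot q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
We have $C_M=C_N$ if and only if $N\Phi(\HH)=gM\Phi(\HH)$ for some $g\in G$. By Corollary~\ref{stab} this means that $N\in K^*GM\Gamma'$. Since $MG_M\subset GM$, Proposition~\ref{cosets} gives
\begin{equation}\label{double}
GM\Gamma=GMG_q.
\end{equation}
Now insert the description of $\Gamma'$ from Theorem~\ref{max}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fund}]
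The quotient $\chi(C_M)/\chi(C)$ is the length of the $G_q$-orbit of $\ell(M)$ in $\PP^1(\OO/\nn)$, a set with $\psi(\nn)$ elements. The subgroup $G(2)$ is transitive on the fibres over $\PP^1(\OO/(\nn+2\OO))$. By Lemma~\ref{spin}(iii), $G_q$ is thus transitive if $\nn$ is not special. Otherwise it has two orbits, the fibre over $\ell_0$ and its complement. This gives $\kappa$.

Clearly $\nn$, $\kappa$ and $\det M\bmod K^{*2}$ depend only on $K^*GMG_q$. Suppose that they agree for $M$ and $N$. After scaling we have $\det M=\det N$, so the ideals $\fa$ agree too. Choose $g\in G_q$ with $\ell(Mg)=\ell(N)$. Then $(Mg)^{-1}\OO^2=N^{-1}\OO^2$, and so $N\in GMg$.

By Steinitz' theorem, a totally positive $\delta$ is the determinant of a matrix of level $\nn$ if and only if $(\delta)=\fa^2\nn$ for some $\fa$. Every value of $\ell(M)$ then occurs, since $G$ is transitive on $\PP^1(\OO/\nn)$. Such a $\delta$ exists if and only if $\nn$ is a square in the narrow class group $\mathrm{Cl}^+$. In that case the number of such $\delta$ modulo $K^{*2}$ is $|\mathrm{Cl}^+[2]|$, which is $2^{t-1}$ by genus theory.
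\end{proof}

For example, if $D=12$, the twist by $\sm{2+\sqrt3}001$ has the same volume as $C$ but is a different curve.

\section{Intersection Numbers}\label{secint}

We work with orbifold cohomology and the group $G/\{\pm1\}$. The cup product defines a pairing on the image of $H^2_c(X_D,\RR)$ in $H^2(X_D,\RR)$. This is the pairing of \cite{HZ76}. In terms of a resolution of the cusps, one intersects the closures of two curves after adding the boundary divisors that make them orthogonal to the boundary.

Let $\eta_j=dx_j\wedge dy_j/(2\pi y_j^2)$ for $j=1,2$. Near a cusp placed at $\infty$, the form $\eta_j$ has the invariant primitive $dx_j/(2\pi y_j)$. Cutting off these primitives gives cohomologous forms $\eta_j^c$ with compact support. The boundary terms in Stokes' formula tend to zero at the cusps, so
\begin{equation}\label{stokes}
\int_{X_D}\eta_j^c\wedge\eta_j=0,\qquad\int_{X_D}\eta_1^c\wedge\eta_2=\chi(X_D),\qquad\int_{C_M}\eta_1^c=|\chi(C_M)|.
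\end{equation}
For $W_D$ itself the following formula goes back to M.~Bainbridge \cite{Bai07}.

\begin{prop}\label{cls}
In $H^2(X_D,\RR)$ the curve $C_M$ has the class
\[\frac{|\chi(C_M)|}{3\chi(X_D)}\,\bigl([\eta_1]+3[\eta_2]\bigr).\]
\end{prop}

\begin{proof}
By \cite[Part~III]{MZ16}, $W_D$ is the zero set of the product of the six derivatives of odd theta functions in the second eigendirection. Each factor has weight $(\frac12,\frac32)$ and vanishes where the first eigenform has a double zero with the corresponding spin structure. If $W_D$ has two components, their forms $q$ lie in different $G$-orbits, because their primes $\pp_0$ differ. So the factor belonging to $q$ has the zero set $G_q\Phi(\HH)$. A power $\vartheta$ of it is a modular form for $G_q$ of integral weight.

The product of the forms $\vartheta|\gamma$ over the finitely many $\gamma\in G_q\backslash G_qM^{-1}G$ is a modular form for $G$ of some weight $(k,3k)$. By \eqref{double} its zero set is
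\[GMG_q\Phi(\HH)=GM\Phi(\HH).\]
Its divisor on $X_D$ is therefore a positive multiple of $C_M$. By the Poincar\'e--Lelong formula, the class of $C_M$ is proportional to $[\eta_1]+3[\eta_2]$. Pairing with $\eta_1^c$ and using \eqref{stokes} gives the constant.
\end{proof}

By \eqref{stokes} the class $[\eta_1]+3[\eta_2]$ has self-intersection $6\chi(X_D)$. So Proposition~\ref{cls} proves Theorem~\ref{int}.

\end{document}
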